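# M(atrix) Theory at a T₅/Z₂ Fixed Point and Five-Branes: the Index for All N

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the USp(2N) quantum mechanics of N zero-branes near a fixed point of ${\bf T}_5/{\bf Z}_2$. We compute its fully equivariant index for every N, for a bare fixed point and for one carrying half a five-brane. The result is the index of a Fock space with one ${\bf Z}_2$-projected supergraviton at each longitudinal momentum. This proves two formulas of Hwang, Kim and Kim, which they had checked through N = 3. For any number of five-branes, we prove that dividing by the supergravity factor removes all poles associated with the orbifold directions and leaves integer coefficients. When n five-branes are pulled apart, the quotient becomes exactly the index of n free (2,0) tensor multiplets.

## 1 Introduction

The M(atrix) proposal [1] describes M theory at N units of longitudinal momentum by the quantum mechanics of N zero-branes. One consequence is very restrictive. The models for different N, which have different gauge groups, must together form a single Fock space of spacetime particles.

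The orbifold ${\bf T}_5/{\bf Z}_2$ is a good place to test this. Witten, and Dasgupta and Mukhi [2], found that it requires sixteen five-branes, each carrying a (2,0) tensor multiplet. Kim and Rey [3] identified the parton dynamics near a fixed point as a USp(2N) quantum mechanics with eight supercharges. They obtained the fixed-point flux from one-loop scattering of a single parton, and inferred the spacetime spectrum from scattering and from classical brane probes. These methods do not control the strongly coupled region where many partons meet at the fixed point.

Localization later expressed the index of such models as a sum of Jeffrey–Kirwan (JK) residues [4]. Hwang, Kim and Kim [5] proposed closed formulas for the present model with no five-brane and with half a five-brane, and checked them through N = 3. They factored this contribution out of the general index by appealing to infrared decoupling of the Higgs and Coulomb branches. Lee and Yi [6] made related low-rank computations for orientifold points. Most recently, Okazaki [7] used a ratio of D0–O4 integrals in a proposal for the type D (2,0) index. In explicit evaluations he found a plethystic form for the denominator and its relation to the residue sum, with comparisons through N = 3. To our knowledge, none of these statements has been proved for general N.

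In this paper we prove the closed formulas and the decoupling for all N. The results are Eqs. (2.3)–(2.6).

The strategy of factorization followed by rigidity is Okounkov's, also used by Kool and Rennemo [8]. Their arguments concern moduli spaces of stable objects. Since USp(2N) admits no Fayet–Iliopoulos term, we work with gauge-invariant cohomology instead. We also borrow spinor complexes [9], the Mayer expansion of instanton integrals [10], toric partial fractions [11], and the use of sums over nilpotent orbits [12].

In Section 2 we define the index, locate its poles and relate it to the residue sum. In Section 3 we establish a cluster property for separated partons. In Section 4 we evaluate one limit of the index and show that it determines the untwisted sector. In Section 5 we add five-branes and obtain the twisted sector.

## 2 M(atrix) Theory near a Fixed Point

In this section we state the results. We then show that the index is a rational function whose poles come only from classical flat directions, and that the residue sum can be recovered from it.

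### 2.1 The Index via Gauss Law Projection

Let $V={\bf C}^{2N}$ carry a symplectic form $\omega$, and let $G={\rm Sp}(V)$. Split ${\rm End}\,V=\mathfrak g\oplus\mathfrak p$ into skew-adjoint and self-adjoint matrices, of dimensions $2N^2+N$ and $2N^2-N$. We include $M=2n+\epsilon$ half-hypermultiplets, with $\epsilon\in\{0,1\}$. They represent $M/2$ five-branes.

| Field | Space | Meaning | Fugacity |
|---|---|---|---|
| $B_1,B_2$ | $\mathfrak p$ | directions along the fixed plane | $q_1=tu,\ q_2=t/u$ |
| $B_3,B_4$ | $\mathfrak g$ | four of the orbifold directions | $q_3,\ q_4$ |
| $I$ | ${\rm Hom}({\bf C}^M,V)$ | strings to the five-branes | $t\,w_a$ |

The $w_a$ are the $M$ eigenvalues of an element of ${\rm SO}(M)$, and $w_1,\dots,w_n$ are independent. The fifth orbifold direction complexifies the gauge holonomy. With $I^*$ the adjoint for the bilinear forms, the superpotential is
$$W={\rm tr}\,B_3\mu,\qquad \mu=[B_1,B_2]+II^*.$$
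It restricts the fugacities to the torus
$$T:\quad q_1q_2q_3q_4=1,\qquad q_3=v/t,\quad q_4=1/(tv).$$

We use the same symbol for a representation and its character. The plethystic exponential is ${\rm PE}[F]=\exp\sum_{k\ge1}F^{(k)}/k$, where $F^{(k)}$ has every variable raised to the power $k$. Its inverse is ${\rm Log}$. The index is $Z_M(z)=\sum_{N\ge0}Z_{M,N}z^N$, with
$$Z_{M,N}=q_4^{-N(2N-1+M)}\int_{{\rm USp}(2N)}{\rm PE}\Big[q_4\mathfrak g+(1-q_4)\Big((q_1+q_2)\mathfrak p+q_3\mathfrak g+tV\sum_a w_a\Big)\Big].\tag{2.1}$$
We integrate at $|q_a|<1$ and $|w_a|=1$, continue analytically, and restrict to $T$ last. Leaving $T$ in this way amounts to switching off $W$, which preserves four supercharges.

The integrand is that of [5]. We write $Z_M^{\rm JK}$ for the series obtained by summing its JK residues at finite holonomy. Degenerate poles are resolved by giving each denominator its own fugacity, and $T$ is again imposed last.

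Define
$$f=\frac{(1-q_1q_4)(1-q_2q_4)}{q_4(1-q_1)(1-q_2)},\qquad \beta=\frac{1-q_3q_4}{(1-q_3)(1-q_4)},\qquad \rho=\frac{1+q_3q_4}{(1+q_3)(1+q_4)}.\tag{2.2}$$
On $T$, the function $f$ is the index of one momentum mode of a tensor multiplet. The product $f\beta$ is the index of a free parton, and $f\rho$ is the same trace with the orbifold reflection inserted.

We will prove the following four statements on $T$, to all orders in $z$.

**Untwisted sector.** For $\epsilon=0,1$,
$$Z_\epsilon={\rm PE}\Big[\frac f2\sum_{N\ge1}\big(\beta+(-1)^{\epsilon N}\rho\big)z^N\Big].\tag{2.3}$$

**Residue sum.** For every $M$,
$$Z_M^{\rm JK}=Z_M\;{\rm PE}\Big[-\frac{f\beta}{2}\,\frac z{1-z}\Big].\tag{2.4}$$
Together with (2.3), this gives Eqs. (3.3) and (3.4) of [5].

**Decoupling.** For every $M=2n+\epsilon$, each coefficient of $Z_M/Z_\epsilon=Z^{\rm JK}_M/Z^{\rm JK}_\epsilon$ has the form
$$\frac{Q(t,u,v,w)}{\prod_i(1-t^{a_i}u^{b_i}w^{\gamma_i})},\qquad a_i>0,\tag{2.5}$$
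where $Q$ is a Laurent polynomial with integer coefficients.

**Twisted sector.** Sending $w_1,\dots,w_n$ to infinity one after another gives
$$Z_M/Z_\epsilon\ \longrightarrow\ {\rm PE}\Big[n\,f\,\frac z{1-z}\Big].\tag{2.6}$$
For $M=2$ this is an equality at every $w_1$.

### 2.2 Locating Poles via Supercharge Cohomology

Weight spaces of $T$ can be infinite-dimensional, so we first define characters. Suppose a ${\bf Z}_2$-graded equivariant module $H$ is finite (finitely generated) over a polynomial ring whose generators have weights $m_i\ne1$. Set
$$\chi(H)=\frac{\sum_j(-1)^j\,{\rm sch}\,{\rm Tor}_j(H,{\bf C})}{\prod_i(1-m_i)},$$
where sch is the supercharacter. Adjoining a further generator does not change $\chi$, so the choice of ring is immaterial. Free resolutions show that $\chi$ is additive and multiplicative, and that it turns graded symmetric powers into PE.

We test finiteness by the graded Nakayama lemma. A finite graded module stays finite over a graded subring if the positive-degree elements of that subring vanish simultaneously, on its support, only at the origin. Recall also that $G$-invariants are generated by traces of words in the $B_a$ and by the entries of $I^*({\rm word})I$.

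The vacuum equations come in four dual pairs. Up to normalization they are:

| $\Phi$ | $B_4\cdot\Phi$ | $\partial W/\partial\Phi$ |
|---|---|---|
| $B_1$ | $[B_4,B_1]$ | $[B_2,B_3]$ |
| $B_2$ | $[B_4,B_2]$ | $[B_3,B_1]$ |
| $B_3$ | $[B_4,B_3]$ | $\mu$ |
| $I$ | $B_4I$ | $B_3I$ |

Choose one equation from each row, and adjoin odd variables $\theta$ with the same weights. Let $\iota$ be the Koszul differential, which replaces $\theta$ by its equation. Let $\Theta$ be the pairing of the $\theta$ with the other member of each row. Gauge invariance of $W$ gives $\iota\Theta=0$. Hence $D=\iota+\Theta$ squares to zero, and it commutes with $G\times T$.

We use three choices:

- $K_4$ uses the left column.
- $K_3$ uses the four equations containing $B_3$.
- $K_1$ uses $[B_4,B_1]$, $[B_3,B_1]$, $\mu$ and $B_4I$.

Write $H^{(a)}_{M,N}$ for the $G$-invariant $D$-cohomology of $K_a$.

The integral in (2.1) is the Euler character of the invariant $\iota$-homology of $K_4$. On its support, $B_4$ commutes with the other matrices and kills $I$. If $B_4$ is nilpotent there, every generating invariant containing it vanishes. This homology is therefore finite over ${\bf C}[B_1,B_2,B_3,I]^G\otimes{\bf C}[B_4]^G$. The generators of this ring have nontrivial weights on $T$, so (2.1) is rational and restricts to $T$.

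The spectral sequence from $\iota$ to $D$ is bounded, so the restricted integral equals $\chi(H^{(4)})$. Changing the choice in one row only shifts weights and parity, by $\Lambda^\bullet E\cong\Lambda^\bullet E^*\otimes\det E$. Both $K_3$ and $K_1$ differ from $K_4$ in an even number of components. Collecting the determinants gives
$$Z_{M,N}=\frac{\chi(H^{(4)}_{M,N})}{q_4^{N(2N-1+M)}}=\frac{\chi(H^{(3)}_{M,N})}{q_3^{N(2N-1+M)}}=q_1^{-2N^2}\Big(\frac{q_3q_4^{1-M}}{q_2}\Big)^N\chi(H^{(1)}_{M,N}).\tag{2.7}$$
Since $\chi(H^{(3)})$ is the integral with $q_3$ and $q_4$ exchanged, $Z_M$ is symmetric under $q_3\leftrightarrow q_4$ on $T$. Its symmetry under $q_1\leftrightarrow q_2$ is manifest.

All eight equations act trivially on cohomology, since they equal $\{D,\theta\}$ or $\{D,\partial_\theta\}$. Repeating the argument above for $B_3$, we find that the cohomology is finite over
$$S_{M,N}={\bf C}[B_1,B_2,I]^G\otimes{\bf C}[B_3]^G\otimes{\bf C}[B_4]^G.\tag{2.8}$$
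The only denominators are therefore $1-q_3^{2j}$, $1-q_4^{2j}$ and those in (2.5).

For $M\le2$ we can say more. A closed orbit in $\mu^{-1}(0)$ is the orthogonal sum of a solution with $I=0$ and a solution with trivial stabilizer, on a subspace of dimension $2k$. This is the usual ADHM decomposition [13]. At the second solution the quotient is smooth of dimension $2k(M-2)\le0$. If $k>0$, translations of $B_1$ and $B_2$ would supply two dimensions, so $k=0$.

Thus, for $M\le2$, the ideal $\mathfrak n$ of invariants vanishing at $I=0$ acts nilpotently on cohomology. When $I=0$ the four matrices commute. Consequently
$$H^{(a)}_{M,N}\ \text{is finite over}\ S_N=\bigotimes_{b=1}^4{\bf C}[B_b]^G\qquad(M\le2),\tag{2.9}$$
and all denominators have the form $1-q_b^j$.

### 2.3 The Residue Sum via Mayer Expansion

In this subsection $q_4$ is independent of the other fugacities. Put $P_a(X)=(a+a^{-1}-X-X^{-1})^{-1}$ and
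$$\varphi_a(X)=\frac{(1-q_4aX)(1-q_4a/X)}{q_4(1-aX)(1-a/X)}=1+\frac{(1-q_4)(1-q_4a^2)}{q_4a}P_a(X),$$
$$\psi(X)=\frac{q_4(1-X)(1-1/X)}{(1-q_4X)(1-q_4/X)}=1-\frac{(1-q_4)^2}{q_4}P_{q_4}(X).$$
Let $\oint$ denote the average over $|x_i|=1$. The Weyl integration formula gives
$$Z_{M,N}=\frac{(f\beta)^N}{2^NN!}\oint\prod_i\Big[(\psi\varphi_{q_3})(x_i^2)\prod_a\varphi_t(w_ax_i)\Big]\prod_{i<j,\,\pm}(\psi\varphi_{q_1}\varphi_{q_2}\varphi_{q_3})(x_ix_j^{\pm1}).\tag{2.10}$$

Expanding each factor into its two terms gives a sum over graphs on $N$ vertices, with one edge for each $P$. An edge may involve one vertex or two. The rank of a graph is the rank of the gauge charges of its edges. Graphs of rank below $N$ have no JK residue. We claim that for a graph of rank $N$, the JK sum equals the integral.

Consider $F=x^\nu/\prod_{\alpha\in S}(1-X_\alpha)$, where $X_\alpha=a_\alpha x^\alpha$ and the $a_\alpha$ are generic with $|a_\alpha|<1$. For a small generic vector $\eta$,
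$${\rm JK}(F)=\sum_{\substack{B\subset S\ {\rm basis}\\ \eta\in{\rm cone}(B)}}\frac1{|\det B|}\sum_{x:\,X_\alpha=1\ (\alpha\in B)}\ \frac{x^\nu}{\prod_{\alpha\notin B}(1-X_\alpha)}.\tag{2.11}$$
Call $F$ balanced if $\nu+\eta=\sum\kappa_\alpha\alpha$ with all $0<\kappa_\alpha<1$. Genericity of $\eta$ then forces $S$ to span. A graph of rank $N$ is balanced, since its charges come in opposite pairs and we may take every $\kappa_\alpha$ near $1/2$. We show that $\oint F={\rm JK}(F)$ for balanced $F$, by induction on $|S|$.

If $S$ is a basis, both sides vanish unless $\nu$ lies in the lattice it generates. In that case the coordinate $\nu_\alpha$ is 0 when $\eta_\alpha>0$, and 1 when $\eta_\alpha<0$. Both sides are then 1 if $\eta\in{\rm cone}(S)$, and 0 otherwise.

If $S$ is not a basis, choose a nonzero integer relation $\sum n_\alpha\alpha=0$. For real $\kappa$ with $\sum\kappa_\alpha\alpha=\nu+\eta$, set
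$$F_\kappa=F\prod_\alpha X_\alpha^{-\lfloor\kappa_\alpha\rfloor}.$$
Move from the initial $\kappa$ to $\kappa+n$ along a generic path. By genericity of $\eta$, only one coordinate crosses an integer at a time. At each crossing, $F_\kappa$ jumps by a multiple of a balanced fraction with that denominator removed. At the end, $F_{\kappa+n}=F\prod a_\alpha^{-n_\alpha}$, and this constant differs from 1. So $F$ is a linear combination of balanced fractions with fewer denominators, which completes the induction.

For $|a_\alpha|<1$, the charges meeting at any pole lie in an open half-space, because a positive relation would force $\prod a_\alpha^{n_\alpha}=1$. The JK sum is then an integral over locally fixed cycles [11]. It is therefore continuous as the $a_\alpha$ return to their values in (2.10), and the claim follows.

By the exponential formula, $\log Z_M$ is the sum over connected graphs, and $\log Z_M^{\rm JK}$ is the sum over connected graphs of rank $N$. The remaining connected graphs have rank $N-1$. They have no one-vertex edges, so their sum is independent of $M$. Substitutions $x_i\to x_i^{\pm1}$ turn them into graphs involving only $x_i/x_j$, and each such graph arises $2^{N-1}$ times. Their sum is thus half the logarithm of the corresponding U(N) series.

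Finally, invert all fugacities. The edge coefficients and the $P_a$ are invariant, while the vertex factor $f\beta$ is odd. In (2.11), inverting $x$ as well multiplies each factor outside $B$ by $-X_\alpha$. The resulting monomial is absorbed by the numerators of the $P_a$, and the sign is $(-1)^N$. For a graph of rank $N-1$, the same argument on the quotient torus gives $(-1)^{N-1}$. Hence
$$\log Z_M^{\rm JK}=(\log Z_M)_{\rm even},\qquad(\log Z_M)_{\rm odd}\ \text{is independent of }M.\tag{2.12}$$
Both statements restrict to $T$. Since $f$ and $\rho$ are even and $\beta$ is odd, (2.4) will follow from (2.3).

## 3 Separating the Partons

Widely separated groups of partons should contribute independently, leaving only a center-of-mass pole in ${\rm Log}\,Z$. In this section we prove that, for $M\le2$, the coefficients of $(1-q_1){\rm Log}\,Z_M$ have no pole along $q_1=\zeta$ for any root of unity $\zeta$.

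### 3.1 A Cluster Property

Let $\mathcal R$ be a ${\bf Q}$-algebra of rational functions that contains the Laurent polynomials and is closed under $F\mapsto F^{(k)}$. Let $p\neq1$ be a monomial. Call a series admissible if it equals ${\rm PE}[g/(1-p)]$, where $g$ has coefficients in $\mathcal R$ and no constant term. The series may contain formal variables besides $z$.

We use a theorem of Kontsevich and Soibelman ([14], Section 6.1, Theorem 9):

> For any integer $c$, multiplying the coefficient of $z^N$ by $p^{cN^2}$ preserves admissibility.

Their theorem holds over any λ-ring, with $p$ an independent variable. Specializing that variable gives the form stated here.

We also need a version of Okounkov's factorization lemma [8] in which only one coordinate is separated. Let $S_N$ be a tensor product of rings of symmetric polynomials in $N$ variables. The variables $s_i$ of the first factor have weight $p$. For the weight $m$ of each other factor, assume that $\mathcal R$ contains all $(1-m^j)^{-1}$. On ${\rm Sym}^a{\bf C}\times{\rm Sym}^b{\bf C}$, put
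$$r=\prod_{i,j}(s'_i-s''_j),\qquad U=\{r\ne0\}.$$

Let $H_N$ be finite equivariant $S_N$-modules, with $H_0={\bf C}$. Suppose there are equivariant, $S_{a+b}$-linear, coassociative and graded-cocommutative maps
$$\Delta:H_{a+b}\to(H_a\otimes H_b)[r^{-1}]\tag{3.1}$$
which become isomorphisms after base change to $U$. **Then $\sum_N\chi(H_N)z^N$ is admissible.**

To prove this, work up to a fixed order in $z$. By finite presentation, $r^{2k}\Delta$ lifts to a map without poles for large $k$. Any failure of coassociativity or cocommutativity is killed by a power of the resultants, so it disappears on increasing $k$. Hence the shifted modules $\tilde H_N=p^{kN^2}H_N$ form an equivariant cocommutative coalgebra.

Let $\mathcal L$ be the free Lie superalgebra on the parity-shifted $\tilde H_{N>0}$, with the differential defined by the coproduct. Each $\mathcal L_N$ is a complex of finite $S_N$-modules. The Poincaré–Birkhoff–Witt theorem gives
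$${\rm Log}\sum_N\chi(\tilde H_N)z^N=-\sum_N\chi(\mathcal L_N)z^N.\tag{3.2}$$

To find the support of its cohomology, take finite duals, meaning functionals that vanish on a submodule of finite codimension. This operation is exact on finite modules, respects tensor products over ${\bf C}$, and detects support. The dual of $\tilde H$ is a commutative superalgebra $A=\bigoplus_dA_d$, graded by the divisors $d=\sum[s_i]$ on ${\bf C}$.

The map $U\to{\rm Sym}^{a+b}{\bf C}$ is étale. Therefore multiplication $A_{d'}\otimes A_{d''}\to A_{d'+d''}$ is an isomorphism for disjoint divisors, and
$$A=\bigotimes_{s\in{\bf C}}A^{(s)},\qquad A^{(s)}=\bigoplus_jA_{j[s]}.\tag{3.3}$$

The dual of $\mathcal L$ is the Harrison complex of $A$. In characteristic zero, the Harrison homology of a tensor product is the direct sum of those of the factors [15]. So the cohomology of $\mathcal L_N$ is supported at $s_1=\dots=s_N$. It remains finite when the first factor of $S_N$ is replaced by ${\bf C}[\sum s_i]$, which gives $(1-p)\chi(\mathcal L_N)\in\mathcal R$. The theorem of [14] now removes the shift $p^{kN^2}$.

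### 3.2 Separation along the Fixed Plane

We apply this to $K_1$ with $M\le2$. Take $p=q_1$, and let the $s_i$ be the doubly degenerate eigenvalues of $B_1$. Let $\mathcal R$ allow the denominators $1-q_b^j$ for $b=2,3,4$.

Over $U$, the spectral projectors of $B_1$ split $V$ into orthogonal symplectic subspaces. Taking $G$-invariants is then the same as making $B_1$ block diagonal and taking ${\rm Sp}(2a)\times{\rm Sp}(2b)$-invariants.

On off-diagonal blocks ${\rm ad}\,B_1$ is invertible. The off-diagonal equations of $K_1$ therefore form a regular sequence, with solution
$$B_3^{\rm off}=B_4^{\rm off}=0,\qquad B_2^{\rm off}=-({\rm ad}\,B_1)^{-1}(II^*)^{\rm off}.\tag{3.4}$$
Substitute (3.4) and set $\theta^{\rm off}=0$. This is a quasi-isomorphism for $\iota$ onto the tensor product of the two block complexes. It sends $\Theta$ to $\Theta'+\Theta''$, because each trace containing $B_2^{\rm off}$ has no other off-diagonal factor. It is thus also a quasi-isomorphism for $D$.

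The resulting map is cocommutative. It is coassociative because (3.4) is the unique solution for any number of blocks.

The map is not quite $S_N$-linear, since ${\rm tr}\,B_2^j$ acquires terms containing $I$. These terms lie in $\mathfrak n$, which acts nilpotently. Over $U$, the substitution carries $\mathfrak n$ onto the sum of the corresponding ideals of the two blocks. We may therefore pass to the associated graded modules for the finite $\mathfrak n$-adic filtrations. These have the same characters and satisfy (3.1).

It follows that $\sum\chi(H^{(1)}_{M,N})z^N$ is admissible. By (2.7) and [14], so is $Z_M$, which proves the claim of this section.

## 4 Spacetime Spectrum: Untwisted Sector

In this section $M=\epsilon\in\{0,1\}$. We compute the limit $u\to\infty$ at fixed $t,v$, and show that it determines the whole index.

### 4.1 The Limit via Nilpotent Orbits

A nilpotent $e\in\mathfrak p$ is conjugate to multiplication by $s$ on
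$$V=\bigoplus_jU_j\otimes{\bf C}[s]/(s^j),\qquad\dim U_j=2m_j,\qquad\sum_j jm_j=N,$$
where the $U_j$ are symplectic. It belongs to an $\mathfrak{sl}_2$ triple with lowering operator in $\mathfrak p$ and Cartan element $h\in\mathfrak g$, where $hs^i=(2i+1-j)s^i$. The centralizers $\mathfrak g^e$ and $\mathfrak p^e$ have nonnegative $h$-weights. The weight-zero part $\mathfrak l$ of $\mathfrak g^e$ is the complexified Lie algebra of $L=\prod_j{\rm USp}(2m_j)$.

We first check that $K_1$ also gives an integral formula. Suppose its four chosen equations hold with $B_1=e$. Pairing $\mu=0$ with $\xi\in\mathfrak g^e$ gives $\omega(\xi I,I)=0$. If the lowest $h$-weight in $I$ were $-d\le0$, a suitable $\xi\in\mathfrak{sp}(U_j)\otimes s^d$ would violate this. Hence $I$ has positive weights.

Since ${\rm ad}\,e$ is injective on negative weights, $B_2,B_3,B_4$ have nonnegative weights. Conjugation by $\lambda^h$ with $\lambda\to0$ then shows that every generating invariant containing $B_1$ or $I$ vanishes. The invariant $\iota$-homology is thus finite over ${\bf C}[B_1]^G\otimes{\bf C}[B_2,B_3,B_4]^G$. As in Section 2.2, $Z_{\epsilon,N}$ is the restriction to $T$ of
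$$q_1^{-\dim\mathfrak g}q_2^{-2N}\int_{{\rm USp}(2N)}{\rm PE}\big[q_1\mathfrak p+q_2(\mathfrak p-q_1\mathfrak g)+(q_3+q_4)(\mathfrak g-q_1\mathfrak p)\big]\prod_i\varphi_t(x_i)^\epsilon.\tag{4.1}$$
This rational function has denominators $1-q_1^j$ and $1-q_2^aq_3^bq_4^c$, with $a,b,c\ge0$.

We continue it to $|q_1|>1$. At $g=q_1^{h/2}\ell$ with $\ell\in L$, the kernel and cokernel of ${\rm ad}\,e:\mathfrak g\to\mathfrak p$ give
$$\mathfrak p-q_1\mathfrak g=\overline{\mathfrak p^e}-q_1\mathfrak g^e,\qquad q_1\mathfrak p-\mathfrak g=q_1\mathfrak p^e-\overline{\mathfrak g^e},\tag{4.2}$$
where the bar denotes the dual. For any character $F$ of $G$, the continuation is
$$\int_{{\rm USp}(2N)}F\;{\rm PE}[q_1\mathfrak p]=\sum_{\{m_j\}}\int_LF(q_1^{h/2}\ell)\;{\rm PE}\big[\mathfrak l+q_1\mathfrak p^e-\overline{\mathfrak g^e}\big].\tag{4.3}$$

To see this, note that the left side is the Hilbert series of $(F\otimes{\bf C}[\mathfrak p])^G$. By the Grothendieck–Serre formula, its expansion at $q_1=\infty$ is the Euler character of invariant local cohomology along the nilpotent cone. Filter that cone by its finitely many orbits.

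An orbit with normal space $\mathcal N$ contributes the Euler character of the $G^e$-cohomology of $F\otimes\det\mathcal N\otimes{\rm Sym}\,\mathcal N$, with sign $(-1)^{\dim\mathcal N}$. If $\mathfrak u$ is the nilradical of $\mathfrak g^e$, this equals $\int_LF\,{\rm PE}[\mathcal N^*-\mathfrak u^*]$, expanded at $q_1=\infty$. Finally $\mathcal N^*-\mathfrak u^*=q_1\mathfrak p-\mathfrak g+\mathfrak l$, which proves (4.3).

Apply (4.3) to each coefficient of (4.1) in $q_2^{1/2},q_3,q_4$. By (4.2), the integrand over $L$ is
$$\prod_{X\in\mathfrak p^e}\frac{(1-q_1q_3X)(1-q_1q_4X)}{(1-q_1X)(1-q_2/X)}\ \prod_{X\in\mathfrak g^e}\frac{1-t^2X}{(1-q_3/X)(1-q_4/X)}\ \prod_{X\in\mathfrak u}(1-1/X)\ \prod_i\varphi_t(x_i)^\epsilon.\tag{4.4}$$
Here $X$ runs over weights, and the $x_i^{\pm1}$ are the eigenvalues of $q_1^{h/2}\ell$ on $V$.

The last product has denominators $1-tq_1^{d/2}x$, with $x$ a weight of some $U_j$. For $d\ge0$, such a factor divides the numerator $1-t^2q_1^dx^2$ supplied by $\mathfrak{sp}(U_j)\otimes s^d$. For $d<0$, we have $|tq_1^{d/2}|\le|q_2|^{1/2}$. So (4.4) has no pole on $L$ in the region $|q_1|>1>|q_2|,|q_3|,|q_4|$, and the coefficientwise identity holds there analytically.

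This region meets $T$ and contains the ray $u\to\infty$ for fixed small $q_3,q_4$. Along that ray, uniformly on $L$:

- Each $\mathfrak p^e$ factor is asymptotic to $-X/q_2$.
- Each $\mathfrak g^e$ factor equals $-t^2X$ times $(1-q_3q_4/X)/\big((1-q_3/X)(1-q_4/X)\big)$. This ratio tends to 1 unless $X\in\mathfrak l$.
- The $\mathfrak u$ factors tend to 1.
- Each $\varphi_t$ tends to 1 unless its argument has $h$-weight zero. Such arguments occur only for odd $j$.

Ranks and determinants in (4.2) give
$$\dim\mathfrak g^e-\dim\mathfrak p^e=2N,\qquad\det\mathfrak p^e\det\mathfrak g^e=q_1^{\dim\mathfrak g-\dim\mathfrak g^e}.$$
The monomials above therefore multiply to $q_1^{\dim\mathfrak g}q_2^{2N}$, which cancels the prefactor of (4.1). We obtain
$$\lim_{u\to\infty}Z_\epsilon(z)=\prod_{j\ {\rm even}}Y_0(z^j)\prod_{j\ {\rm odd}}Y_\epsilon(z^j),\tag{4.5}$$
where
$$Y_\epsilon(z)=\sum_{m\ge0}z^m\int_{{\rm USp}(2m)}{\rm PE}[(q_3+q_4-q_3q_4)\mathfrak g]\prod_{i=1}^m\varphi_t(x_i)^\epsilon.$$

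### 4.2 The Remaining Integrals

We now show that
$$Y_\epsilon={\rm PE}\big[\tfrac12(\beta+(-1)^\epsilon\rho)\,z\big].\tag{4.6}$$
For $\epsilon=0$ this is the type C case of the constant term identity proposed by Berest et al. [16]. We derive both cases together.

With $\tau=1/t=(q_3q_4)^{1/2}$, we have
$$\varphi_t(x)=\frac{q_3+q_4-\tau(x+x^{-1})}{(1-\tau x)(1-\tau/x)}.\tag{4.7}$$
Odd powers of $\tau$ drop out under $x\to-x$. The coefficients of $Y_\epsilon$ are thus symmetric power series in $q_3,q_4$.

First we locate the poles. The coefficients of $Y_0$ are Euler characters of the invariant Koszul homology of $[B_3,B_4]=0$. Those of $Y_1$ are $q_3^m$ times the analogous characters for $[B_3,B_4]+JJ^*=0$. Here $J\in V$ has weight $\tau$, and there is also a free odd vector of weight $(q_4/q_3)^{1/2}$.

Two matrices whose commutator has rank at most one are simultaneously triangularizable [17]. On the support, therefore,
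$$J^*({\rm word})J=-{\rm tr}\big({\rm word}\cdot[B_3,B_4]\big)=0,$$
and the homology is finite over ${\bf C}[B_3]^G\otimes{\bf C}[B_4]^G$. Section 3.2 now applies with $(B_4,B_3,J)$ in place of $(B_1,B_2,I)$, with $\Theta=0$, and with the $s_i$ the squared eigenvalues of $B_4$. Using the symmetry in $q_3,q_4$, each coefficient of ${\rm Log}\,Y_\epsilon$ is a polynomial divided by $(1-q_3^2)(1-q_4^2)$.

Next we find the part that is odd under inversion. The expansion of Section 2.3 applies with vertex factor $\beta$. It shows that this odd part is half the Log of
$$\sum_mz^m\int_{{\rm U}(m)}{\rm PE}[(q_3+q_4-q_3q_4)\mathfrak{gl}_m]=\sum_m\sum_{\ell(\lambda)\le m}\frac{z^mq_3^{|\lambda|}}{(q_4;q_4)_{m-\ell(\lambda)}}={\rm PE}[\beta z].$$
The first equality uses the Cauchy identity and the norms of Hall–Littlewood polynomials [18]. The second uses Euler's identities and $\beta=q_3/(1-q_3)+1/(1-q_4)$.

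Finally, counting invariants through total degree two in $q_3,q_4$ gives
$$Y_0=\frac{1+z(q_3^2+q_3q_4+q_4^2)}{1-z}+\cdots,$$
$$Y_1=1+z(q_3+q_4-q_3q_4)+z^2(q_3^2+q_3q_4+q_4^2)+\cdots.$$
In the second line we used (4.7), which shows that the coefficient of $z^m$ starts in degree $m$. Both expansions agree with (4.6).

The Logs of the two sides of (4.6) thus differ, at each order in $z$, by an inversion-even function $Q/\big((1-q_3^2)(1-q_4^2)\big)$. All terms of the polynomial $Q$ have degree at least 3. Evenness says that $Q(q_3,q_4)=q_3^2q_4^2\,Q(1/q_3,1/q_4)$, which sends degree $d$ to $4-d$. Hence $Q=0$.

### 4.3 One Supergraviton at Each Momentum

Let $F_N$ be the coefficient of $z^N$ in ${\rm Log}\,Z_\epsilon$. By (2.9), Section 3 and the symmetry $q_1\leftrightarrow q_2$, the function $(1-q_1)(1-q_2)F_N$ is a Laurent polynomial in $u$, invariant under $u\to1/u$. By (4.5) it grows at most linearly. It therefore has the form $a(u+u^{-1})+b$, with $a,b$ rational in $t,v$.

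The traces of $[B_4,B_1]$ and $[B_2,B_3]$ vanish identically. The corresponding odd variable of $K_4$ does not appear in $D$, and it contributes a factor $1-q_1q_4=1-u/v$. The rest of the cohomology still obeys (2.9). Thus $Z_{\epsilon,N}$ vanishes at $u=v$ for every $N\ge1$, and so does $F_N$.

It follows that $F_N$ equals $f$ times a function of $t,v$ alone. Since $f\to1$ as $u\to\infty$, Eqs. (4.5) and (4.6) give
$$F_N=\tfrac12f\big(\beta+(-1)^{\epsilon N}\rho\big).$$
This proves (2.3), and with (2.12) it proves (2.4).

## 5 Spacetime Spectrum: Five-Branes

We now allow any $M$. We show that partons away from the fixed plane cancel in $Z_M/Z_\epsilon$, and then identify what each separated five-brane contributes.

### 5.1 Decoupling via Transverse Separation

Let $\mathcal R$ consist of the rational functions on $T$ whose denominators are products of factors $1-q_3^j$ and those in (2.5). None of these factors vanishes identically on a divisor $q_4=\zeta$. Put $p=q_4^2$, and let the $s_i$ be the squared eigenvalues of $B_4$. Write
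$$H_{M,N}=H^{(4)}_{M,N},\qquad C_M=\sum_N\chi(H_{M,N})z^N.$$

Restrict all variables of $K_4$ to block-diagonal form, with $I$ and its odd partner in the first block. Since $W$ splits into a sum, this commutes with $D$. We obtain maps without poles,
$$H_{M,a+b}\to H_{M,a}\otimes H_{0,b}.$$
They make $\bigoplus_N H_{0,N}$ a cocommutative coalgebra, and $\bigoplus_N H_{M,N}$ a comodule over it.

Suppose the blocks share no $s_i$ and, if $M>0$, that $B_4$ is invertible on the second block. The equations $B_4\cdot\Phi=0$ then eliminate exactly the discarded variables. As in Section 3.2, the maps become isomorphisms after base change to this locus. The finite duals therefore satisfy
$$A=\bigotimes_sA^{(s)},\qquad A_M=A_M^{(0)}\otimes\bigotimes_{s\ne0}A^{(s)}.$$

Consider the cobar complex
$$\bigoplus H_{M,a}\otimes H_{0,b_1}\otimes\dots\otimes H_{0,b_k},\qquad b_i>0.$$
Its Euler character is $C_M/C_0$. Its degree $N$ part is finite over $S_{M,N}$. Indeed, if the total invariants vanish, each $B_c$ is nilpotent on every block. The invariants of the flavorless blocks then vanish, since their matrices commute, and so those of the first block vanish too.

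The finite dual of this complex computes
$${\rm Tor}^A(A_M,{\bf C})={\rm Tor}^{A^{(0)}}(A_M^{(0)},{\bf C}).$$
The cohomology is thus supported where all $s_i=0$. The factor ${\bf C}[B_4]^G$ in (2.8) may be dropped, and $C_M/C_0\in\mathcal R[[z]]$.

It remains to restore the prefactor in (2.7). Let $\mathcal T$ multiply $z^N$ by $p^{-N^2}$, so that
$$Z_M(z)=(\mathcal TC_M)(q_4^{1-M}z).$$
By (2.3), $\mathcal TC_0$ is admissible, and by [14] so is $C_0$. With a new variable $y$, the series
$$C_0\;{\rm PE}\Big[\frac{y\,C_M/C_0}{1-p}\Big]=C_0+\frac{y\,C_M}{1-p}+O(y^2)$$
is also admissible. Apply $\mathcal T$ and take the coefficient of $y$ in the Log. This gives $\mathcal TC_M/\mathcal TC_0\in\mathcal R[[z]]$, that is,
$$Z_M(z)/Z_0(q_4^{-M}z)\in\mathcal R[[z]].\tag{5.1}$$

By (2.3), the ratio $Z_0(q_4^{-M}z)/Z_0(q_4^{-\epsilon}z)$ also lies in $\mathcal R[[z]]$, because $1-p$ divides $p^{-nN}-1$. Combining this with (5.1) for $M$ and for $\epsilon$, we get $Z_M/Z_\epsilon\in\mathcal R[[z]]$.

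The quotient therefore has no pole along $q_4=\zeta$. By symmetry it has none along $q_3=\zeta$. Of the denominators allowed by (2.8), only those in (2.5) survive. The numerators of all our characters have integer coefficients, and by Gauss's lemma this remains true after cancellation. This proves (2.5).

### 5.2 Tensor Multiplets via Five-Brane Separation

Return to (2.10), with $q_4$ independent, and add a pair of eigenvalues $w^{\pm1}$. Then $\log Z_{M+2}-\log Z_M$ is the sum of connected graphs containing an edge $P_t(w^{\pm1}x_i)$. These graphs have full rank, so each equals its JK sum.

For generic values of the other fugacities, each pole lies at $x_i\propto w^{c_i}$. Its residue is a $w$-independent linear combination of logarithmic derivatives of the regular factors. As $w\to\infty$, an edge whose argument scales with a nonzero power of $w$ tends to zero, together with all such derivatives. A graph survives only if some choice of the $c_i$ makes every edge argument independent of $w$.

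Connectedness then forces $c_i=\pm1$ for all $i$, with the signs uniquely determined. This excludes edges in $x_i^2$ and edges of the other flavors. After rescaling and inverting the $x_i$, the graph is independent of $w$. It becomes a connected full-rank graph of the U(N) model with one flavor. Each such graph arises $2^N$ times, which cancels the $2^N$ in (2.10). Hence
$$\lim_{w\to\infty}\frac{Z_{M+2}}{Z_M}=\sum_N\frac{(f\beta z)^N}{N!}\,{\rm JK}\Big[\prod_i\varphi_t(x_i)\prod_{i<j}(\psi\varphi_{q_1}\varphi_{q_2}\varphi_{q_3})(x_i/x_j)\Big].\tag{5.2}$$
The limit commutes with restriction to $T$, because the denominators found in Section 2.2 are binomials that remain nonzero on $T$.

The right side is the standard abelian $\mathcal N=1^*$ instanton sum [4]. To match regularizations, take $\eta$ in the positive chamber. The JK sum then computes the U(N) version of $K_4$ on the smooth quotient where $I$ is cyclic. There the equations $B_4\cdot\Phi=0$ force $B_4=0$. On $T$ the complex further reduces to the smooth critical locus of $W$, which is ${\rm Hilb}^N{\bf C}^2$. The resulting series is known [19]:
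$$\sum_Nz^Nq_4^{-N}\sum_j(-q_4)^j\chi\big({\rm Hilb}^N{\bf C}^2,\Omega^j\big)={\rm PE}\Big[f\frac z{1-z}\Big].$$
Removing the $n$ pairs in turn proves (2.6).

For $M=2$, Eq. (2.9) shows that each coefficient is a Laurent polynomial in $w$. It is invariant under $w\to1/w$ and has a finite limit at infinity, so it is constant. In this case (2.6) holds without taking a limit.

## 6 Discussion

Eq. (2.3) shows that, at the level of the index, all the USp(2N) models form one Fock space. For a bare fixed point, the single-particle index at every momentum equals that of one parton, with no extra term localized at the singularity. With half a five-brane, the reflection acquires the sign $(-1)^N$. This is the half-shift of the M theory circle expected for that background [20].

Each separated five-brane adds one tensor multiplet at every positive momentum. If sixteen whole five-branes are distributed among the fixed points of a large ${\bf T}_5/{\bf Z}_2$, the local indices account for the sixteen tensor multiplets of [2, 3]. Eq. (2.5) shows that the quotient used in [5, 7] is integral and free of bulk poles at every instanton number.

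These results have definite limits. They concern the localized index. The fifth orbifold direction remains flat, so the index is not by itself a count of normalizable states. For $M\ge3$ we have not summed the sectors charged under the five-brane gauge group in closed form. We have also not treated the O(k) models of [5], or the small-volume regime of the orbifold.
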